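\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\renewcommand\thecondition{C\arabic{condition}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\Bias}{\mathrm{Bias}}

\title{\bf Distributed Statistical Inference with Data Blocks of Logarithmic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how many data blocks can be used when a sample of size $N$ is split
into $K$ blocks and block-wise statistics are averaged once. For biased statistics, the
available guarantees limit $K$ to a power of $N$ smaller than one. We show that a
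jackknife of growing order within each block retains the full-sample efficiency for all
$K\le cN/\log N$. This holds for a class of symmetric statistics that contains analytic
functions of means and convex M-estimators with analytic scores. The order $N/\log N$ is
optimal among all averages of block-wise statistics. In the same range we obtain the mean
square error to second order, a Berry--Esseen bound of order $N^{-1/2}$, a normal limit
for degenerate statistics and a consistent bootstrap. Conditions on the first two moments
alone, which the sample median satisfies, allow $K\le cN/(\log N)^3$.
\end{abstract}

\noindent{\it Keywords:} Berry--Esseen bound, distributed statistics, generalized
jackknife, massive data, pseudo-distributed bootstrap

\section{Introduction}

A massive dataset is often held on many machines, and moving it to one place may be slow
or forbidden. The simplest remedy is to compute a statistic on each of the $K$ data blocks
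and average the results. Each machine then sends one number, once. Averaging reduces the
variance but leaves the bias unchanged, so a basic question is how large $K$ can be
relative to the total sample size $N$.

\citet{CP} studied this question for general symmetric statistics, extending the work of
\citet{LX} on U-statistics. If the bias on $m$ observations is of order $m^{-\tau}$, their
Theorems 5.2 and 5.3 show that the average has the same normal limit as the full-sample
statistic when
\begin{equation}\label{eq:CP}
K=o\big(N^{1-1/(2\tau)}\big).
\end{equation}
In the usual case $\tau=1$ this reads $K=o(N^{1/2})$. Such restrictions are necessary for
the plain average; see \citet{VCC} for quantile regression and \citet{TJS} for
M-estimation.

Two routes have been taken to larger $K$. The first corrects the bias inside each block.
\citet{ZDW} and \citet{GC} reached the order $N^{2/3}$ for M-estimators. \citet{WZW}
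averaged jackknifed subsample estimators; the usual jackknife bias $O(m^{-2})$ corresponds
to $K=o(N^{3/4})$ in \eqref{eq:CP}. Corrections of higher fixed order raise $\tau$
further, but the blocks must still grow like a power of $N$. The second route gives up
simple averaging, in favor of several rounds of communication \citep{JLY} or richer
messages and a nonlinear aggregation \citep{SSG}.

In this paper we determine how far the first route can go. For statistics with an analytic
expansion, we construct an average of block-wise statistics that is as efficient as the
full-sample statistic whenever $K\le cN/\log N$ (Theorems \ref{th:mse} and \ref{th:be}).
The construction only evaluates the given statistic on subsets of each block, and needs
neither derivatives nor bias formulas. Conversely, with $K\ge 6N/\log N$ equal blocks no
average of block-wise statistics is uniformly $N^{1/2}$-consistent, even for the
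reciprocal of a mean (Theorem \ref{th:low} and Corollary \ref{cor:low}). For non-smooth
statistics we reach $K\le cN/(\log N)^3$ under conditions on the bias and variance alone
(Theorem \ref{th:mom}). To our knowledge, neither range was known for general biased
statistics. Our smoothness conditions are stronger than those of \citet{CP}, and
Corollary \ref{cor:low} shows that logarithmic blocks do require analyticity.

The block-wise correction is the generalized jackknife of \citet{SGO}, which \citet{JH}
and \citet{Kol} analyzed for a fixed order. Here the order is as large as $\log N$ and the
weights can be as large as a power of $N$, so the main difficulty is to show that the
variance is not inflated. Corrections of growing order, built from derivatives, were used
by \citet{CK} for a single high-dimensional sample. Exponentially small bias was obtained
by \citet{DDL} in the panel logit model through Chebyshev approximation.

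Section 2 gives the conditions on the statistics, with examples. Section 3 defines the
distributed jackknife and gives its mean square error. Section 4 treats computation and
the upper limit on $K$. Asymptotic distributions are given in Section 5, the bootstrap in
Section 6, and concluding remarks in Section 7. All proofs are in the supplementary
material at the end.

\section{Symmetric statistics}

Let $X_1,X_2,\ldots$ be independent with distribution $F$, and let
$T_m=T(X_1,\ldots,X_m)$ be a permutation invariant estimator of a real parameter
$\theta=\theta(F)$. \citet{CP} work with the expansion
\begin{equation}\label{eq:exp}
T_m=\theta+m^{-1}\sum_{i=1}^m\alpha(X_i)+m^{-2}\sum_{1\le i<j\le m}\beta(X_i,X_j)+R_m,
\end{equation}
where $\alpha$ and $\beta$ are canonical kernels with variances $\sigma_\alpha^2$ and
$\sigma_\beta^2$. Kernels are symmetric throughout, and a kernel is canonical if it
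integrates to zero under $F$ in each argument. We write $U_m(h)$ for the U-statistic of
$X_1,\ldots,X_m$ with kernel $h$, $\|\cdot\|_q$ for the $L^q$ norm, and $\Phi$ for the
standard normal distribution function. Our first condition continues \eqref{eq:exp} to all
orders.

\begin{condition}\label{c:an}
There are a constant $A\ge1$ and canonical kernels $a_1=\alpha$, $a_2=\beta/2$,
$a_3,\ldots$, with $a_j$ of degree $j$ and $\|a_j\|_4\le A^{j/2}$, such that the following
holds. For each integer $r\ge0$ there are kernels $h_{r,1},\ldots,h_{r,r}$ of degree
$r+1$, not depending on $m$, for which
\[
T_m=\theta+\sum_{j=1}^{r+1}U_m(a_j)+\sum_{l=1}^{r}m^{-l}U_m(h_{r,l})+R_{m,r},
\qquad \|R_{m,r}\|_4\le\Big\{\frac{A(r+1)}{m}\Big\}^{1+r/2},
\]
whenever $m\ge A(r+1)$.
\end{condition}

Neither the kernels nor $A$ need be known, and no bound is imposed on $h_{r,l}$.

\begin{proposition}\label{p:an}
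Condition \ref{c:an} holds in each of the following cases.

(i) Let $Z_i=Z(X_i)$ take values in a separable complex Hilbert space, with mean $\mu$ and
sample mean $\bar Z_m$, and let $\E\exp(t\|Z_1\|)<\infty$ for some $t>0$. Let $g$ be
bounded and holomorphic on the ball $\{z:\|z-\mu\|<\rho\}$. Suppose that
$\theta=\mathrm{Re}\,g(\mu)$, that $T_m=\mathrm{Re}\,g(\bar Z_m)$ whenever $\bar Z_m$ is
in this ball, and that $\limsup_m\|T_m\|_8<\infty$.

(ii) Let $\ell(x,\zeta)$ be convex in $\zeta$ on a compact convex set
$\Theta\subset\mathbb R^d$ with an interior point $\zeta_0$. Suppose that the score
$\psi(x,\cdot)=\nabla\ell(x,\cdot)$ exists near $\zeta_0$ and extends holomorphically to a
complex ball $\mathcal B$ about $\zeta_0$, not depending on $x$, with
$\E\exp\{t\sup_{\mathcal B}|\psi(X_1,\cdot)|\}<\infty$ for some $t>0$. Suppose that
$\E\psi(X_1,\zeta_0)=0$ and that $\E\nabla\psi(X_1,\zeta_0)$ is nonsingular. Here $T_m$ is
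a coordinate of a minimizer of $\sum_{i\le m}\ell(X_i,\zeta)$ over $\Theta$, and $\theta$
is that coordinate of $\zeta_0$.
\end{proposition}

Case (i) includes the sample correlation of sub-Gaussian variables. Case (ii) includes
least squares with sub-Gaussian variables, and logistic and Poisson regression with bounded
covariates. For non-smooth statistics we use instead two conditions on the first two
moments.

\begin{condition}\label{c:lin}
There are an integer $\kappa\ge1$ and a set $\mathcal M$ of sample sizes that contains one
of any $\kappa$ consecutive positive integers, such that
$T_m=\theta+m^{-1}\sum_{i\le m}\alpha(X_i)+Q_m$ with $\E\alpha(X_1)=0$,
$0<\sigma_\alpha^2<\infty$, and $\Var(Q_m)=o(m^{-1})$ as $m\to\infty$ in $\mathcal M$.
\end{condition}

\begin{condition}\label{c:bias}
There is $A\ge1$ such that, for each $r\ge0$, some polynomial $b_r$ of degree at most $r$
with $b_r(0)=0$ satisfies $|\E T_m-\theta-b_r(1/m)|\le\{A(r+1)/m\}^{r+1}$ for all
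$m\in\mathcal M$ with $m\ge A(r+1)$.
\end{condition}

Condition \ref{c:lin} holds with $\kappa=1$ for \eqref{eq:exp} when $\sigma_\alpha^2>0$
and $\Var(R_m)=o(m^{-1})$.

\begin{proposition}\label{p:med}
Suppose that $\E|X_1|^\eta<\infty$ for some $\eta>0$, and that $F$ has a positive analytic
density near its median. Then the sample median satisfies Conditions \ref{c:lin} and
\ref{c:bias}, with $\mathcal M$ the odd positive integers.
\end{proposition}

\section{Distributed jackknife statistics}

Divide $X_1,\ldots,X_N$, where $N\ge3$, into $K$ blocks of sizes $n_1,\ldots,n_K$, and put
$n=\min_kn_k$.

\begin{condition}\label{c:K}
There is a constant $c_0$ such that $\max_kn_k\le c_0n$.
\end{condition}

On a block of size $\nu$, let $U_\nu(T_m)$ be the average of $T$ over all subsets of size
$m$. For sizes $\nu\ge m_0>\cdots>m_r$, the jackknife of order $r$ is
\begin{equation}\label{eq:J}
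\sum_{j=0}^rw_jU_\nu(T_{m_j}),\qquad w_j=\prod_{l\ne j}\frac{m_j}{m_j-m_l}.
\end{equation}
We use two designs. The \emph{linear design} takes $m_j=\nu-j\lfloor\nu/(2r)\rfloor$. The
\emph{quadratic design} takes $m_j$ to be the largest element of $\mathcal M$ not exceeding
$\nu/(1+j^2)$. With $J^{(k)}$ denoting \eqref{eq:J} on the $k$-th block, the distributed
jackknife statistic is
\[
J_{N,K}=N^{-1}\sum_{k=1}^Kn_kJ^{(k)}.
\]
For $r=0$ and $m_0=\nu$ this is the statistic $T_{N,K}$ of \citet{CP}.

\begin{theorem}\label{th:mse}
Under Conditions \ref{c:an} and \ref{c:K}, there are positive constants $c$ and $C$,
depending only on $A$ and $c_0$, with the following property. If $K\le cN/\log N$ and the
linear design is used with
\[
r=\Big\lceil\frac{12\log N}{\log(n/\log N)}\Big\rceil,
\]
then $|\Bias(J_{N,K})|\le N^{-3}$ and
\[
\Big|\MSE(J_{N,K})-\frac{\sigma_\alpha^2}{N}-\frac{\sigma_\beta^2K}{2N^2}\Big|
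\le\frac{CK^2}{N^3}.
\]
\end{theorem}

When $\tau=1$, the mean square error of $T_{N,K}$ has a squared bias of order $K^2/N^2$,
which dominates once $K/N^{1/2}\to\infty$. That term is absent here. For
$\sigma_\alpha^2>0$ the relative excess over $\sigma_\alpha^2/N$ is only $O(K/N)$.

The reason is that the jackknife acts exactly on the expansion in Condition \ref{c:an}. It
reproduces the first sum and removes the second as a random variable, not only in mean. The
large weights therefore multiply only the remainder, which is small enough to absorb them.

\section{Computing issues and the limit on $K$}

Complete enumeration of subsets is unnecessary. Let $\tilde J_{N,K}$ be obtained by
replacing each $U_\nu(T_{m_j})$ with an average over $B$ uniformly drawn subsets, all draws
being independent.

\begin{proposition}\label{p:mc}
Under the conditions of Theorem \ref{th:mse},
\[
\E(\tilde J_{N,K}-J_{N,K})^2\le 22^{2r}B^{-1}\big(4\sigma_\alpha^2N^{-1}+8A^2KN^{-2}\big).
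\]
\end{proposition}

If $\sigma_\alpha^2+\sigma_\beta^2>0$, the leading mean square error and the limit
distributions below are thus retained when $B/22^{2r}\to\infty$. This takes $N^{o(1)}$
evaluations of $T$ per block whenever $K=o(N/\log N)$. Suppose that $T_m$ costs of the
order of $m^a$ operations, with $a>1$. Blocks of size $(\log N)^2$ then give an efficient
estimator at a total cost of $N^{1+o(1)}$. By comparison, \eqref{eq:CP} with $\tau=1$
forces a cost of larger order than $N^{(a+1)/2}$.

We next show that no other block-wise statistic allows $K$ of a larger order. Call
$S=\sum_{k=1}^KS_k$ an \emph{averaged statistic} if $S_k$ is a real measurable function of
the $k$-th block and of auxiliary randomness, the latter being independent across blocks
and of the data. The functions may depend on $k$ and $N$, and need have no moments. For two
distributions $G_0$ and $G_1$, let $F_p=(1-p)G_0+pG_1$. Assume that
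$\vartheta(p)=\theta(F_p)$ is continuous on $[0,1]$. Let $e_s$ be the uniform distance on
$[0,1]$ from $\vartheta$ to the polynomials of degree at most $s$.

\begin{theorem}\label{th:low}
If all blocks have size at most $s$ and $e_s>0$, then every averaged statistic satisfies
\[
\sup_{0\le p\le1}\E_{F_p}\{S-\vartheta(p)\}^2\ge e_s^2
\quad\text{and}\quad
\sup_{0\le p\le1}\PP_{F_p}\Big\{|S-\vartheta(p)|>\frac{e_s}{2500\,s\,2^s}\Big\}>\frac14 .
\]
\end{theorem}

The first bound is the familiar link between bias and polynomial approximation
\citep{Pan,JH}. The second needs a separate argument, because a statistic with a large bias
can still have the correct limit distribution.

\begin{corollary}\label{cor:low}
(i) Let $G_0$ and $G_1$ be the point masses at $1$ and $2$, and let $\theta=1/\E X_1$. For
all large $N$, every averaged statistic with blocks of size at most $(\log N)/6$ has
$\sup_p\PP_{F_p}\{|S-\vartheta(p)|>N^{-0.42}\}>1/4$.

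(ii) If $\vartheta$ is not the restriction of an entire function, there is $c'>0$ such
that, for infinitely many $N$, every averaged statistic with blocks of size at most
$c'\log N$ has $\sup_p\PP_{F_p}\{|S-\vartheta(p)|>N^{-1/4}\}>1/4$.

(iii) If averaged statistics with blocks of size $O(\log N)$ have mean square error
$O(N^{-1})$ uniformly in $p$ as $N\to\infty$, then $\vartheta$ is analytic on $[0,1]$.
\end{corollary}

In (i), the statistic $T_m=1/\bar X_m$ satisfies Condition \ref{c:an} with the same $A$ for
all $p$, so Theorem \ref{th:mse} holds uniformly in $p$. Hence the range $K\le cN/\log N$
is optimal up to the constant.

\section{Asymptotic distribution of $J_{N,K}$}

Write $s_N^2=\Var(J_{N,K})$ and $\Delta_N(t)=\sup_x|\PP(J_{N,K}-\theta\le tx)-\Phi(x)|$.

\begin{theorem}\label{th:be}
Under the conditions of Theorem \ref{th:mse}, the following bounds hold for all
$1\le K\le cN/\log N$, with $C$ depending only on $A$, $c_0$, $\sigma_\alpha$ and
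$\sigma_\beta$.

(i) If $\sigma_\alpha^2>0$, then
\[
\Delta_N(s_N)\le CN^{-1/2}\quad\text{and}\quad
\Delta_N(\sigma_\alpha N^{-1/2})\le C(N^{-1/2}+K/N).
\]

(ii) If $\sigma_\alpha^2=0$ and $\sigma_\beta^2>0$, then
\[
\Delta_N(s_N)\le CK^{-1/2}\quad\text{and}\quad
\Delta_N\{\sigma_\beta(K/2)^{1/2}N^{-1}\}\le C(K^{-1/2}+K/N).
\]
\end{theorem}

Part (i) gives the full-sample rate $N^{-1/2}$ throughout the range. \citet{CSZ} obtained
this rate for distributed U-statistics, which are unbiased and have a fixed degree. Part
(ii) may be compared with Theorem 5.5(ii) of \citet{CP}. There a bias of order $m^{-\tau}$
requires $K=o(N^{1-1/(2\tau-1)})$, which excludes every diverging $K$ when $\tau=1$.

Without Condition \ref{c:an}, large weights might inflate the variance. The quadratic
design avoids this, since its weights are absolutely summable uniformly in $r$. Its points
$1/m_j$ are spaced like Chebyshev nodes near an endpoint. Such nodes are known to stabilize
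extrapolation; see for instance \citet{LKW}.

\begin{theorem}\label{th:mom}
Assume Conditions \ref{c:lin} and \ref{c:K}, and use the quadratic design. Suppose that one
of the following holds.

(i) The order $r$ is fixed, $\E T_m-\theta=b(1/m)+O(m^{-\tau})$ on $\mathcal M$ for some
$\tau>1/2$ and some polynomial $b$ of degree at most $r$ with $b(0)=0$, and
$K=o(N^{1-1/(2\tau)})$.

(ii) Condition \ref{c:bias} holds, $r=\lfloor\log N\rfloor$, and $K\le cN/(\log N)^3$ for a
sufficiently small $c$ depending only on $A$, $\kappa$ and $c_0$.

Then, as $N\to\infty$,
\[
N\,\E\Big\{J_{N,K}-\theta-N^{-1}\sum_{i=1}^N\alpha(X_i)\Big\}^2\to0 .
\]
In particular, $N\,\MSE(J_{N,K})\to\sigma_\alpha^2$ and
$\Delta_N(\sigma_\alpha N^{-1/2})\to0$. The same holds for $\tilde J_{N,K}$ if
$B\to\infty$, however slowly.
\end{theorem}

Case (i) is the expected effect of a fixed-order jackknife. With $r=0$ it contains Theorems
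5.2(i) and 5.3 of \citet{CP}. The new range is in case (ii). By Proposition \ref{p:med}, it
makes the distributed median efficient with blocks of size of order $(\log N)^3$.

\section{Bootstrap procedure}

We adapt the pseudo-distributed bootstrap of \citet{CP} by centering before scaling. Draw
$W_1^*,\ldots,W_K^*$ with replacement from the $K$ numbers $n_k(J^{(k)}-J_{N,K})$, and put
$S^*=N^{-1}\sum_kW_k^*$. With $\PP^*$ denoting probability given the data, define
\[
\Delta_N^*=\sup_x\big|\PP^*(S^*\le x)-\PP(J_{N,K}-\theta\le x)\big| .
\]

\begin{theorem}\label{th:boot}
Let $K\to\infty$. Under the conditions of Theorem \ref{th:mse} with
$\sigma_\alpha^2+\sigma_\beta^2>0$, we have $\Delta_N^*=O_p(K^{-1/2})$. Under the
conditions of Theorem \ref{th:mom}, we have $\Delta_N^*=o_p(1)$.
\end{theorem}

Hence, if $u_\gamma^*$ is the $\gamma$ quantile of $S^*$, the interval
$(J_{N,K}-u^*_{1-\gamma/2},\,J_{N,K}-u^*_{\gamma/2})$ has asymptotic level $1-\gamma$. It
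needs no further communication, and under Condition \ref{c:an} one need not know whether
the statistic is degenerate. The centering also removes the requirement of equal or nearly
equal block sizes in Theorems 6.2 and 6.3 of \citet{CP}.

\section{Conclusion}

For analytic symmetric statistics, one round of averaging is efficient with blocks of size
of order $\log N$, and in general this order cannot be reduced. The lower bound concerns
averaging only: for a function of means, one could of course transmit the means instead.
Our constants are very conservative, and the finite-sample choice of $r$ has not been
studied. We do not know whether $(\log N)^3$ in Theorem \ref{th:mom} can be lowered.

\appendix
\section*{\centering Supplementary material}

Section \ref{s:proofs} proves the results of Sections 3--6, and Section \ref{s:tech}
verifies the examples of Section 2. The constant $C$ may change from line to line, but
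never depends on $N$, $K$, $m$ or $r$.

\section{Proofs}\label{s:proofs}

We begin with three lemmas.

\begin{lemma}\label{l:w}
The weights satisfy $\sum_jw_j=1$ and $\sum_jw_jm_j^{-l}=0$ for $1\le l\le r$. Moreover:

(i) for the linear design with $\nu\ge2r\ge2$, $m_j\ge\nu/2$ and $\sum_j|w_j|\le22^r$;

(ii) for the quadratic design with $\nu\ge8\kappa(r+1)^3$, the $m_j$ are distinct,
$m_j\ge\nu/\{2(1+j^2)\}$, $|w_j|\le10/(1+j^2)$, and $\sum_j|w_j|\le21$.
\end{lemma}

\begin{proof}
The $w_j$ are the Lagrange basis polynomials for the nodes $1/m_j$, evaluated at zero. This
gives the identities.

(i) As $\lfloor\nu/(2r)\rfloor\ge\nu/(4r)$, we have $|w_j|\le(4r)^r/\{j!(r-j)!\}$. The sum
is at most $(8r)^r/r!\le(8e)^r\le22^r$.

(ii) Put $\mu_j=\nu/(1+j^2)$. Then $\mu_j\ge8\kappa$ and $\mu_j-\kappa<m_j\le\mu_j$, so
$m_j\ge\mu_j/2$. We may assume $r\ge1$. For $l\ne j$ we have $(1+l^2)/|l^2-j^2|\le r+1$,
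and therefore
\[
\frac{\kappa}{|\mu_j-\mu_l|}\le\frac{\kappa(1+j^2)(r+1)}{\nu}
\le\delta_j:=\frac{1+j^2}{8(r+1)^2}\le\frac18 .
\]
Thus $|m_j-m_l|\ge(1-\delta_j)|\mu_j-\mu_l|>0$, and
\[
|w_j|\le e^{2r\delta_j}\prod_{l\ne j}\frac{1+l^2}{|l^2-j^2|}
\le e^{(1+j^2)/(4r)}\,\frac{7.4}{1+j^2}\,\frac{(r!)^2}{(r-j)!(r+j)!}.
\]
Here we used $\prod_{l\ge1}(1+l^{-2})=\pi^{-1}\sinh\pi<3.7$ and
$\prod_{l\ne j}|l^2-j^2|\ge(r-j)!(r+j)!/2$. The last fraction equals
$\prod_{i=1}^j\{1-j/(r+i)\}\le e^{-j^2/(2r)}$. The claims follow from $7.4e^{1/4}<10$ and
$\sum_{j\ge0}(1+j^2)^{-1}<2.1$.
\end{proof}

\begin{lemma}\label{l:U}
For a canonical kernel $a$ of degree $j\le\nu$, $\|U_\nu(a)\|_4\le(3j/\nu)^{j/2}\|a\|_4$.
\end{lemma}

\begin{proof}
Martingale differences satisfy $\|\sum_id_i\|_4^2\le3\sum_i\|d_i\|_4^2$
\citep[Theorem 2.1]{Rio}. For each index set $I$ of size $j$, let $f_I$ be a function of
$(X_i)_{i\in I}$ that integrates to zero in each argument. We show by induction on $j$ that
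$\|\sum_If_I\|_4^2\le3^j\sum_I\|f_I\|_4^2$, the case $j=0$ being trivial. The sums
$d_i=\sum_{\max I=i}f_I$ are martingale differences. The induction hypothesis, applied
given $X_i$, yields
\[
\{\E(d_i^4|X_i)\}^{1/2}\le3^{j-1}\sum_{\max I=i}\{\E(f_I^4|X_i)\}^{1/2}.
\]
Taking $L^2$ norms and applying the martingale inequality completes the induction. The
lemma follows since $\binom\nu j\ge(\nu/j)^j$.
\end{proof}

\begin{lemma}\label{l:dec}
Under the conditions of Theorem \ref{th:mse} with $c=1/\{c_0(2000A)^2\}$,
\[
n_k(J^{(k)}-\theta)=L_k+D_k+n_k\varepsilon_k,
\]
where $L_k=n_kU_{n_k}(\alpha)$ and $D_k=n_k\sum_{j=2}^{r+1}U_{n_k}(a_j)$ are computed on
the $k$-th block. Here $\E D_k=\E(L_kD_k)=0$, and
\[
\|\varepsilon_k\|_4\le N^{-3},\quad \|L_k\|_4\le Cn_k^{1/2},\quad \|D_k\|_4\le C,\quad
0\le\E D_k^2-\sigma_\beta^2/2\le C/n_k .
\]
If $D_k'$ is obtained from $D_k$ by integrating out $q$ of the observations, then
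$\|D_k-D_k'\|_2^2\le Cq/n_k$. The constant $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Write $\nu=n_k$ and $\omega=n/\log N$. Since $n\ge N/(c_0K)$, we have
$(2000A)^2\le\omega\le N$. Hence $15<\log\omega\le\log N$, which gives $r\ge12$ and
$r+1\le0.8\log N+2\le\log N$. So Lemma \ref{l:w}(i) applies, and every $m_j\ge A(r+1)$.

Averaging $U_m(h)$ over the subsets of size $m$ gives $U_\nu(h)$. Condition \ref{c:an}
therefore yields
\[
U_\nu(T_m)=\theta+\sum_{j=1}^{r+1}U_\nu(a_j)+\sum_{l=1}^rm^{-l}U_\nu(h_{r,l})+U_\nu(R_{m,r}).
\]
By the identities in Lemma \ref{l:w}, the decomposition holds with
$\varepsilon_k=\sum_jw_jU_\nu(R_{m_j,r})$. By Minkowski's inequality,
\[
\|\varepsilon_k\|_4\le22^r(2A/\omega)^{1+r/2}\le(968A/\omega)^{r/2}\le\omega^{-r/4}\le N^{-3}.
\]

As $3A(r+1)/\nu\le1/4$, Lemma \ref{l:U} gives
\begin{equation}\label{eq:geo}
\|U_\nu(a_j)\|_4\le(3Aj/\nu)^{j/2}\le(3Aj/\nu)^{i/2}\,2^{i-j},\qquad1\le i\le j\le r+1 .
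\end{equation}
The cases $i=1,2$ bound $L_k$ and $D_k$. The $U_\nu(a_j)$ are centered and orthogonal, and
$\nu^2\Var\{U_\nu(a_2)\}=\sigma_\beta^2\nu/\{2(\nu-1)\}$. With the case $i=3$ this gives
the bound on $\E D_k^2$. Finally, at most a fraction $jq/\nu$ of the index sets of size $j$
meet $q$ given indices. By orthogonality and \eqref{eq:geo},
\[
\|D_k-D_k'\|_2^2\le\nu^2\sum_{j=2}^{r+1}(jq/\nu)\|U_\nu(a_j)\|_2^2\le Cq/\nu .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{th:mse} and Proposition \ref{p:mc}}

Put $Y_k=L_k+D_k$ and $V_N^2=\sum_k\Var(Y_k)$. The $Y_k$ are independent and centered. By
Lemma \ref{l:dec},
\begin{equation}\label{eq:red}
\Big\|N(J_{N,K}-\theta)-\sum_kY_k\Big\|_4\le N^{-2},\qquad
0\le V_N^2-N\sigma_\alpha^2-K\sigma_\beta^2/2\le CK^2/N .
\end{equation}
This gives the bias bound. As $V_N\le CN$, it also gives
$\MSE(J_{N,K})=V_N^2/N^2+O(N^{-3})$, which proves the theorem.

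Given the data, the Monte Carlo errors are independent and centered. Hence, for either
design,
\begin{equation}\label{eq:mc}
\E(\tilde J_{N,K}-J_{N,K})^2\le\frac1{BN^2}\sum_kn_k^2\sum_jw_j^2\,\E(T_{m_j}-\theta)^2,
\end{equation}
where $w_j$ and $m_j$ depend on $k$. Condition \ref{c:an} with $r=0$ gives
$\E(T_m-\theta)^2\le2\sigma_\alpha^2/m+2A^2/m^2$. The proposition follows from Lemma
\ref{l:w}(i). \qed

\subsection{Proofs of Theorem \ref{th:low} and Corollary \ref{cor:low}}

Generate each observation by drawing a Bernoulli$(p)$ label and then sampling from $G_0$ or
$G_1$ accordingly. Given the vector $y$ of labels in a block, the law of $S_k$ does not
depend on $p$. The probability of $y$ is a polynomial in $p$ of degree at most $s$. If the
mean square error is finite at $p=1/2$, the independent summands $S_k$ are integrable. Then
$\E_{F_p}S$ is a polynomial of degree at most $s$, which proves the first bound.

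Suppose that the second bound fails. Put $\epsilon=e_s/(2500\,s2^s)$, $t=1/(4\epsilon)$,
$u_k(y)=\E(e^{itS_k}|y)$ and $\phi_k(p)=\E_{F_p}e^{itS_k}$. Each $\phi_k$ is a complex
polynomial of degree at most $s$, and
\begin{equation}\label{eq:cf}
\Big|e^{-it\vartheta(p)}\prod_k\phi_k(p)-1\Big|\le t\epsilon+\frac24=\frac34,
\qquad0\le p\le1 .
\end{equation}
So no $\phi_k$ vanishes on $[0,1]$. The numbers $z_k=\phi_k(1/2)$ have modulus at most one,
and $\prod_k|z_k|\ge1/4$. Hence $|z_k|\ge1/4$ and $\sum_k(1-|z_k|^2)\le\log16<3$.

Let $\delta_k=\max_y|u_k(y)/z_k-1|$. At $p=1/2$, each $y$ has probability at least
$2^{-s}$, and $\E|u_k-z_k|^2\le1-|z_k|^2$. Consequently
\[
\sum_k\delta_k^2\le48\cdot2^s,\qquad\text{and}\qquad
|\phi_k(p)/z_k-1|\le\delta_k\ \text{ for all }p\in[0,1].
\]
Let $\omega_k(p)$ be the continuous argument of $\phi_k(p)/z_k$ that vanishes at $p=1/2$.
If $\delta_k\le1/2$, the inequality $|\log(1+z)-z|\le|z|^2$ for $|z|\le1/2$ shows that
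$\omega_k$ is within $\delta_k^2$ of the polynomial $\mathrm{Im}(\phi_k/z_k)$. If
$\delta_k>1/2$, factor $\phi_k$ into linear terms. The argument of each changes by less
than $\pi$ along $[0,1]$, so $|\omega_k|\le\pi s\le4\pi s\delta_k^2$. Thus
$\sum_k\omega_k$ is within $192\pi s2^s$ of a real polynomial of degree at most $s$.

By \eqref{eq:cf} and continuity, $\sum_k\omega_k-t\vartheta$ stays within $\pi/2$ of a
constant. It follows that $te_s\le192\pi s2^s+\pi/2<605\,s2^s$. This contradicts
$te_s=625\,s2^s$, and the theorem is proved.

For part (i) of the corollary, $\vartheta(p)=1/(1+p)$. Let $q$ be its best approximation of
degree at most $s$. The polynomial $1-(1+p)q(p)$ is bounded by $2e_s$ on $[0,1]$ and equals
$1$ at $p=-1$. The extremal property of Chebyshev polynomials gives
$1\le2e_s(3+\sqrt8)^{s+1}$, so $e_s\ge6^{-s}/12$. Apply the theorem with
$s=\lfloor(\log N)/6\rfloor$, noting that $(\log12)/6<0.415$.

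By Bernstein's theorem \citep[Chapter 7]{DL}, $\limsup_se_s^{1/s}<1$ if and only if
$\vartheta$ is analytic on $[0,1]$, and the upper limit is zero if and only if $\vartheta$
extends to an entire function. In (ii) there is thus $\rho\in(0,1)$ with
$e_s/(2500\,s2^s)\ge\rho^s$ for infinitely many $s$. Take $N=\lceil\rho^{-4s}\rceil$ and
$c'=1/\{5\log(1/\rho)\}$. In (iii) the first bound of the theorem gives
$e_{\lfloor C\log N\rfloor}=O(N^{-1/2})$, so $e_s$ decays geometrically. \qed

\subsection{Proof of Theorem \ref{th:be}}

We may assume that $N$, and hence $n\ge\log N$, is large. Changing the scale by a factor
$1+\delta$ changes $\Phi$ by $O(|\delta|)$. By \eqref{eq:red}, $V_N$ is bounded away from
zero, $|Ns_N-V_N|\le N^{-2}$, and $|N(J_{N,K}-\theta)-\sum_kY_k|\le N^{-1}$ except with
probability $N^{-4}$. In view of the second part of \eqref{eq:red}, it suffices to bound
\[
\Delta=\sup_x\Big|\PP\Big(\sum_kY_k\le V_Nx\Big)-\Phi(x)\Big|
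\]
by $CN^{-1/2}$ in case (i) and by $CK^{-1/2}$ in case (ii). In case (ii), $Y_k=D_k$ has a
bounded third absolute moment and variance at least $\sigma_\beta^2/2$, so the classical
Berry--Esseen theorem applies.

For case (i), fix a block of size $\nu$ and drop the index $k$ on $L$, $D$ and $Y$. Put
$\phi_k(u)=\E e^{iuY}$, $\chi_k(u)=\exp\{-u^2\Var(Y)/2\}$,
$\gamma(u)=\E e^{iu\alpha(X_1)}$ and $v=\nu^{1/2}|u|$.

\textbf{Step 1.} We show that
\begin{equation}\label{eq:s1}
|\phi_k(u)-\chi_k(u)|\le C\nu|u|^3,\qquad|u|\le1 .
\end{equation}
Expanding $e^{iuD}$ gives $\phi_k(u)=\E\{e^{iuL}(1+iuD-u^2D^2/2)\}+O(|u|^3)$. By Lemma
\ref{l:dec},
\begin{align*}
|\E(e^{iuL}D)|&=|\E\{(e^{iuL}-1-iuL)D\}|\le u^2\|L\|_4^2\|D\|_2\le C\nu u^2,\\
|\E\{(e^{iuL}-1)D^2\}|&\le|u|\,\|L\|_2\|D\|_4^2\le C\nu^{1/2}|u| .
\end{align*}
Put $a=\nu\sigma_\alpha^2u^2/2$ and $b=u^2\E D^2/2$. Since
$|\gamma(u)^\nu-e^{-a}|\le\nu|\gamma(u)-e^{-\sigma_\alpha^2u^2/2}|\le C\nu|u|^3$, we obtain
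$\phi_k(u)=e^{-a}-b+O(\nu|u|^3)$. As $\chi_k(u)=e^{-a-b}$ and
$|e^{-a-b}-e^{-a}+b|\le ab+b^2/2\le C\nu u^4$, \eqref{eq:s1} follows.

\textbf{Step 2.} Choose $u_0\in(0,1]$, depending only on $A$ and $\sigma_\alpha$, so that
$|\gamma(u)|\le e^{-\sigma_\alpha^2u^2/4}$ for $|u|\le u_0$. With
$\eta=\min(1/8,\sigma_\alpha^2/4)$, we show that for large $\nu$,
\begin{equation}\label{eq:s2}
\max\{|\phi_k(u)|,\chi_k(u)\}\le(1+\nu u^2)^{-\eta},\qquad|u|\le u_0 .
\end{equation}
This is clear for $\chi_k$. For $v\ge1$ we use the conditioning device of \citet{CJ} and
\citet{vZ}. Let $D'$ be $D$ with $q=\lceil\nu/v\rceil\le2\nu/v$ observations integrated
out. These observations are independent of $D'$, so Lemma \ref{l:dec} gives
\[
|\phi_k(u)|\le|\gamma(u)|^q+|u|\,\|D-D'\|_2\le e^{-\sigma_\alpha^2v/4}+Cv^{-1/2}.
\]
The right side is at most $(1+v^2)^{-1/8}$ once $v$ exceeds a constant $v_0\ge1$. For
$v\le v_0$ and large $\nu$, \eqref{eq:s1} gives
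$|\phi_k(u)|\le e^{-\sigma_\alpha^2v^2/2}+Cv^3\nu^{-1/2}\le e^{-\sigma_\alpha^2v^2/4}$.
This proves \eqref{eq:s2}.

\textbf{Step 3.} Suppose that $\lambda=\eta(K-1)\ge2$. Telescoping and using
\eqref{eq:s1} and \eqref{eq:s2}, we find for $|u|\le u_0$ that
\[
\Big|\prod_k\phi_k(u)-\prod_k\chi_k(u)\Big|\le\frac{CN|u|^3}{(1+nu^2)^{\lambda}}
\le\frac{CN|u|^3}{(1+\lambda nu^2/2)^{2}}.
\]
Since $\lambda n\ge N/C$, Esseen's smoothing inequality yields
\[
\Delta\le CN\int_0^\infty\frac{u^2\,du}{(1+\lambda nu^2/2)^2}+\frac C{u_0V_N}
\le CN(\lambda n)^{-3/2}+CN^{-1/2}\le CN^{-1/2}.
\]

\textbf{Step 4.} Otherwise $K$ is bounded and $n\ge N/C$. We use Theorem 2.1 of
\citet{CS}. Let $W=\sum_i\xi_i$ have variance one, where $\xi_i$ is a centered function of
$X_i$. Let $H$ and $H_i$ be functions of the sample, with $H_i$ not depending on $X_i$.
Then
\[
\sup_x|\PP(W+H\le x)-\Phi(x)|\le6.1\sum_i\E|\xi_i|^3+\E|WH|+\sum_i\E|\xi_i(H-H_i)| .
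\]
Take $\xi_i=\alpha(X_i)/(\sigma_\alpha N^{1/2})$ and $H=\sum_kD_k/(\sigma_\alpha N^{1/2})$,
and let $H_i$ be $H$ with $X_i$ integrated out. Lemma \ref{l:dec} gives
$\|H\|_2\le CN^{-1/2}$ and $\|H-H_i\|_2\le CN^{-1}$, so the bound is at most $CN^{-1/2}$.
As $V_N^2=N\sigma_\alpha^2+O(1)$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{th:mom}}

In case (i), $n\to\infty$ and $r$ is fixed. In case (ii), $(r+1)^3/n\le8cc_0$. So for small
$c$ and large $N$, Lemma \ref{l:w}(ii) applies in both cases, and
$\min_jm_j\ge n/\{2(r+1)^2\}\to\infty$. On a block of size $\nu$,
\[
J^{(k)}=\theta+U_\nu(\alpha)+\varepsilon_k,\qquad\varepsilon_k=\sum_jw_jU_\nu(Q_{m_j}).
\]
\citet{Hoe} showed that $\Var\{U_\nu(h)\}\le(m/\nu)\Var(h)$ for a kernel of degree $m$.
Hence, uniformly in $k$,
\[
\Var(\varepsilon_k)\le21^2\nu^{-1}\max_jm_j\Var(Q_{m_j})=o(\nu^{-1}).
\]
The weights cancel the polynomial part of the bias. In case (i) this leaves
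$\E\varepsilon_k=O(n^{-\tau})=o(N^{-1/2})$. In case (ii),
$A(r+1)/m_j\le16Acc_0\le e^{-1}$ for small $c$, so
$|\E\varepsilon_k|\le21e^{-(r+1)}\le21/N$. By independence of the blocks,
$\E(N^{-1}\sum_kn_k\varepsilon_k)^2=o(N^{-1})$, as claimed. The central limit theorem gives
the normal limit.

Finally, $\E(T_m-\theta)^2\le C/m$ for large $m\in\mathcal M$, and
$\sum_jw_j^2/m_j\le C/\nu$ by Lemma \ref{l:w}(ii). So the right side of \eqref{eq:mc} is at
most $C/(BN)$. \qed

\subsection{Proof of Theorem \ref{th:boot}}

Put $\xi_k=K^{1/2}n_k(J^{(k)}-\theta)/(Ns_N)$ and $\hat\xi_k=\xi_k-(n_k/N)\sum_l\xi_l$. The
$\hat\xi_k$ sum to zero, and $S^*/s_N$ is $K^{-1/2}$ times a sum of $K$ independent draws
from them. The $\xi_k$ are independent, with $\sum_k\Var(\xi_k)=K$. The bias bounds above
give $\max_k|\E\xi_k|=o(K^{-1/2})$. Hence $\max_k|\hat\xi_k-\xi_k|=O_p(K^{-1/2})$. Let
$\hat s^2=K^{-1}\sum_k\hat\xi_k^2$. On the event $\hat s^2\ge1/2$, the Berry--Esseen
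theorem gives
\begin{equation}\label{eq:bb}
\sup_x|\PP^*(S^*\le s_Nx)-\Phi(x)|\le CK^{-3/2}\sum_k|\hat\xi_k|^3+C|\hat s^2-1| .
\end{equation}

In the first setting, Lemma \ref{l:dec} and \eqref{eq:red} give $\|\xi_k\|_4\le C$, whether
or not $\sigma_\alpha^2=0$. So $\hat s^2=1+O_p(K^{-1/2})$ and
$\sum_k|\hat\xi_k|^3=O_p(K)$. The claim follows from \eqref{eq:bb} and Theorem \ref{th:be}.

In the second setting, $\xi_k$ is a bounded multiple of a standardized sum of the
$\alpha(X_i)$, plus a term tending to zero in $L^2$ uniformly in $k$. The $\xi_k^2$ are
therefore uniformly integrable. It follows that $\hat s^2\to1$ in probability and
$\max_k|\hat\xi_k|=o_p(K^{1/2})$. Thus \eqref{eq:bb} is $o_p(1)$, and Theorem \ref{th:mom}
completes the proof. \qed

\section{Technical details}\label{s:tech}

\subsection{Functions of means and M-estimators as examples}

\begin{proof}[Proof of Proposition \ref{p:an}]
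(i) Let $|g|\le M$, and write the Taylor series as $g(\mu+z)=\sum_{j\ge0}g_j(z,\ldots,z)$,
with $g_j$ symmetric and $j$-linear. Cauchy's inequality gives
$|g_j(z,\ldots,z)|\le M(\|z\|/\rho)^j$, and polarization gives $\|g_j\|\le M(e/\rho)^j$
\citep{Muj}. Define
\[
a_j(x_1,\ldots,x_j)=\mathrm{Re}\,g_j\{Z(x_1)-\mu,\ldots,Z(x_j)-\mu\}.
\]
These kernels are canonical, and $\|a_j\|_4\le C^j$.

The $j$-th Taylor term at $\bar Z_m$ has real part
$m^{-j}\sum a_j(X_{i_1},\ldots,X_{i_j})$, the sum being over all index vectors. Group these
by their pattern of ties. A pattern with $b$ distinct indices contributes a U-statistic,
with a kernel not depending on $m$, multiplied by $m^{-j}m(m-1)\cdots(m-b+1)$. This factor
is a polynomial in $1/m$ of degree at most $j-1$. Its constant term is one if $b=j$ and
zero otherwise. A U-statistic of lower degree can be written as one of degree $r+1$. So the
terms $j\le r+1$ have the form required in Condition \ref{c:an}, and $R_{m,r}$ is $T_m$
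minus their sum.

Put $y=2\|\bar Z_m-\mu\|/\rho$. If $y\le1$, summing the tail of the series gives
$|R_{m,r}|\le2My^{r+2}$. If $y>1$, then $|R_{m,r}|\le|T_m|+M\sum_{j\le r+1}(y/2)^j$. In
both cases $|R_{m,r}|\le(|T_m|+2M)y^{r+2}$, so
\[
\|R_{m,r}\|_4\le(\|T_m\|_8+2M)\,\|y\|_{8(r+2)}^{r+2}.
\]
There is $b_0$ with $\E\|Z_1-\mu\|^q\le q!\,b_0^q/2$ for all integers $q\ge2$. Under this
condition, Bernstein's inequality in Hilbert space \citep{PS} states that
\[
\PP(\|\bar Z_m-\mu\|\ge x)\le2\exp\{-mx^2/(2b_0^2+2b_0x)\}.
\]
Integration gives $\|y\|_q\le C(q/m)^{1/2}$ for $2\le q\le m$. Hence
$\|R_{m,r}\|_4\le C\{C(r+2)/m\}^{1+r/2}$ for all $m\ge\max\{C,8(r+2)\}$. Condition
\ref{c:an} follows for large $A$. The constant $A$ depends only on $M$, $\rho$, $b_0$, the
bound on $\|T_m\|_8$ and the size from which that bound holds. This gives the uniformity
used after Corollary \ref{cor:low}.

(ii) Let $\mathcal H$ be the Hilbert space of square integrable holomorphic maps
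$\mathcal B\to\mathbb C^d$, and let $Z(x)=\psi(x,\cdot)$. Then $\|Z_1\|$ has an exponential
moment, $\mu(\zeta_0)=0$, and $\Gamma=\nabla\mu(\zeta_0)$ is real and nonsingular. On a
smaller closed ball, $|f|$ and $|\nabla f|$ are at most $C\|f\|$ for all $f\in\mathcal H$.

Put $\Psi_f(z)=z-\Gamma^{-1}f(z)$. Choose $\delta$ so small that the complex ball
$\mathcal B'=\{|z-\zeta_0|\le\delta\}$ lies inside $\mathcal B$, its real points are
interior to $\Theta$, and $|\nabla\Psi_\mu|\le1/4$ on $\mathcal B'$. For small $\rho$ and
$\|f-\mu\|<\rho$, we have $|\nabla\Psi_f|\le1/2$ on $\mathcal B'$ and
$|\Psi_f(\zeta_0)-\zeta_0|\le\delta/4$. So $\Psi_f$ is a contraction of $\mathcal B'$. Its
fixed point $z(f)$ is the only zero of $f$ there, and $|z(f)-\zeta_0|\le\delta/2$. The
iterates started at $\zeta_0$ are holomorphic in $f$ and converge uniformly. Hence $z(f)$
is bounded and holomorphic.

If $\|\bar Z_m-\mu\|<\rho$, the iterates for $f=\bar Z_m$ are real. Then $z(\bar Z_m)$ is
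an isolated stationary point of the convex empirical loss, and so is its unique minimizer.
As $T_m$ is bounded, (i) applies with $g$ a coordinate of $z(\cdot)$.
\end{proof}

\subsection{The sample median as an example}

\begin{proof}[Proof of Proposition \ref{p:med}]
For odd $m$, $T_m$ has the law of $q(V)$, where $q(v)=F^{-1}\{(1+v)/2\}$ and $V$ is the
median of $m$ uniform variables on $(-1,1)$. The density of $V$ is
$c_m(1-v^2)^{(m-1)/2}$ with $c_m\le m$. Its odd moments vanish, and
\[
\E V^{2j}=\prod_{i=1}^j\frac{2i-1}{m+2i}\le(2j/m)^j .
\]
Since $q$ is analytic at zero, there are $M$ and $\delta\in(0,1/2)$ such that
$q(v)=\sum_jq_jv^j$ for $|v|\le\delta$, with $q_0=\theta$ and $|q_j|\le M(2\delta)^{-j}$.
Treating $|v|\le\delta$ and $|v|>\delta$ separately gives, for every $s\ge1$,
\begin{equation}\label{eq:q}
\Big|q(v)-\sum_{j<s}q_jv^j\Big|\le2M(|v|/\delta)^s+|q(v)|\mathbf 1(|v|>\delta).
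\end{equation}
Markov's inequality gives $|q(v)|\le C(1-v^2)^{-1/\eta}$. So there is $c_1>0$ such that
$\|q(V)\mathbf 1(|V|>\delta)\|_4\le Ce^{-c_1m}$ for large $m$.

With $s=1$, \eqref{eq:q} shows that $\|T_m-\theta\|_4=O(m^{-1/2})$. Take
$\alpha(x)=\{1/2-\mathbf 1(x\le\theta)\}/F'(\theta)$. Then $m^{1/2}Q_m$ is bounded in
$L^4$, and it tends to zero in probability by the representation of \citet{Bah}. This
proves Condition \ref{c:lin}.

Now take $s=2r+2$ and use $e^{-c_1m}\le\{(r+1)/(c_1m)\}^{r+1}$. For $m\ge C$ we obtain
\[
|\E T_m-\theta-f_r(1/m)|\le\{C(r+1)/m\}^{r+1},\qquad
f_r(x)=\sum_{j=1}^rq_{2j}\prod_{i=1}^j\frac{(2i-1)x}{1+2ix}.
\]
On the complex disc $|x|\le x_0=\delta^2/\{4(r+1)\}$, each factor in the product is
holomorphic with modulus at most $\delta^2$. Hence $|f_r|\le M$ there. Let $b_r$ be the
Taylor polynomial of $f_r$ of degree $r$, so that $b_r(0)=0$. Cauchy's inequality gives
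$|f_r(x)-b_r(x)|\le2M(|x|/x_0)^{r+1}$ for $|x|\le x_0/2$. Condition \ref{c:bias} follows
for large $A$.
\end{proof}

\end{document}
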